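\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\leqs}{\sqsubseteq}
\newcommand{\geqs}{\sqsupseteq}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\supp}[1]{\lceil #1\rceil}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{Upside-Down Fixpoint Checks without Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
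Coinduction bounds a greatest fixpoint from below. Baldan, Eggert, K\"onig and Padoan gave a rule for the other direction: a fixpoint of a non-expansive function on $\M^Y$ is the greatest one if and only if an approximation of the function, acting on subsets of $Y$, has an empty greatest fixpoint. Their theorem requires $Y$ to be finite and the complete MV-algebra $\M$ to be a chain. We remove both hypotheses. Replacing subsets by \emph{profiles}, we obtain a compositional rule that is sound and complete for every set and every complete MV-algebra, and that reduces to the original rule in the finite case. We also show that the replacement is forced. The rule based on subsets is valid exactly when $Y$ is finite or $\M$ is discrete. If $\M$ is not discrete, for instance if $\M=[0,1]$, then no local and compositional approximation, on any complete lattice, can decide the question through its greatest fixpoint. Moreover, every compositional approximation that decides it in some way determines ours. We apply the theory to infinite-state games and to convex functions.
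\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a monotone function on a complete lattice. By the theorem of Knaster and Tarski~\cite{Tar55}, every post-fixpoint is below the greatest fixpoint $\nu f$ and every pre-fixpoint is above the least fixpoint $\mu f$. Bounds on the opposite sides are needed just as often, for example to certify that a program terminates with at least a given probability. The order structure alone offers no comparable witness for them.

Baldan, Eggert, K\"onig and Padoan~\cite{BEKP23} found such a witness for non-expansive functions $f\colon\M^Y\to\M^Y$, where $Y$ is a finite set and $\M$ is a complete MV-chain. With a fixpoint $a$ they associate a monotone function $f_a^\#$ on subsets of $Y$, which records where a small uniform increase of $a$ survives an application of $f$. Their main theorem~\cite[Theorem~4.2]{BEKP23} states that the rule
\begin{equation}\label{eq:old}
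  \frac{f(a)=a\qquad \nu f_a^\#=\emptyset}{\nu f=a}
\end{equation}
is sound and complete. The approximation has two further properties that make it useful. It is \emph{local}, since it depends only on the values of $f$ close to $a$. It is also \emph{compositional}, since the approximation of a composite function is the composite of the approximations.

The extension to infinite $Y$ is posed as a problem in~\cite{BEKP23}. So is the extension to algebras that are not chains, for which a reduction is indicated there in the case of finite powers of a chain. The sequel~\cite{BEKMP25} defines $f_a^\#$ on infinite sets, but its soundness and completeness theorem is still the finite one, and on infinite sets it obtains compositionality only in a weakened form.

This paper settles both problems. On an infinite set the amount by which $a$ can be increased need not attain its supremum, so one has to record how the supremum is approached. We do this with a \emph{profile} $h\in\M^Y$, which stands for the family of increases $\delta\ominus h$ as $\delta$ becomes small. A profile is \emph{proper} if its infimum is $0$. The approximation of $f$ becomes a relation $f_a^\natural$ between profiles, and the rules are
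\[
  \frac{f(a)=a\qquad f_a^\natural(h,h)=0\text{ for all proper }h}{\nu f=a}
  \qquad\quad
  \frac{f(a)\leqs a\qquad (f\sqcup a)_a^\natural(h,h)=0\text{ for all proper }h}{\nu f\leqs a}
\]
They hold for every set $Y$ and every complete MV-algebra, and the first one is reversible. Their proofs are short once profiles are in place. One might hope for a simpler answer that keeps the shape of~\eqref{eq:old}, perhaps with filters or closed subsets of a compactification in place of subsets. We prove that no such answer exists, and that none of the information in $f_a^\natural$ can be discarded.

\subsection*{Motivating example}
A random walk on $\N$ stops at $0$. Elsewhere it moves up with probability $q\in(0,1)$ and down otherwise. The probability of never stopping is the greatest fixpoint of $\W_q\colon[0,1]^\N\to[0,1]^\N$, where
\[
  \W_q(b)(0)=0,\qquad \W_q(b)(n)=q\,b(n+1)+(1-q)\,b(n-1)\quad(n\geq1).
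\]
The constant $0$ is a fixpoint. Its approximation maps a set $S$ to $\{n\geq1\mid n-1,n+1\in S\}$, whatever the value of $q$. Looking at the least element of $S$ shows that the only post-fixpoint is $\emptyset$. Thus~\eqref{eq:old} would prove that the walk stops almost surely for every $q$. This is false: $n\mapsto1-2^{-n}$ is a fixpoint of $\W_{2/3}$.

Profiles separate the two cases. A profile $h$ is related to itself if, for some $\delta>0$, the function $h'=\min(h,\delta)$ satisfies $h'(0)=\delta$ and $h'(n)\geq q\,h'(n+1)+(1-q)\,h'(n-1)$ for $n\geq1$. For $q=2/3$ the proper profile $h(n)=2^{-n}$ has this property. For $q=1/2$ the function $h'$ is concave and non-negative, hence non-decreasing, so $h$ cannot be proper.

\subsection*{Contributions}
We define the approximation by profiles and show that it collapses to that of~\cite{BEKP23} on finite sets (Section~\ref{se:approx}). We prove the rules above, and determine exactly the pairs $(\M,Y)$ for which~\eqref{eq:old} itself is valid (Theorems~\ref{th:main}, \ref{th:range} and~\ref{th:pre}). The new approximation is compositional on arbitrary sets (Section~\ref{se:compose}). It is the coarsest one with this property, and unless $\M$ is discrete it cannot be replaced by a greatest fixpoint computation on a complete lattice (Theorems~\ref{th:full} and~\ref{th:nogo}). Finally, we identify classes of infinite systems for which the premise can be discharged by looking at finite subsets only (Section~\ref{se:applications}).

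\section{Lattices and MV-algebras}\label{se:setup}

Throughout, $\M$ is a complete MV-algebra, not necessarily a chain. The letters $Y,Z,W$ denote non-empty sets of any cardinality. Order and operations on $\M^Y$ are pointwise, and an element of $\M$ is identified with the corresponding constant function.

By Mundici's theorem~\cite{Mun86}, $\M$ is the interval between $0$ and a strong unit $1$ in an abelian lattice-ordered group, with
\[
  x\oplus y=(x+y)\sqcap1,\qquad \comp{x}=1-x,\qquad x\ominus y=(x-y)\sqcup0 .
\]
We use the untruncated operations $+$ and $-$ freely. Non-empty joins and meets in $\M$ are also joins and meets in the group. The following facts hold in every abelian lattice-ordered group~\cite{Dar95}.
\begin{enumerate}
\item[(G1)] The operations $+$, $\sqcap$, $\sqcup$ distribute over all existing non-empty joins and meets.
\item[(G2)] $(x-y)\sqcup 0=x-(x\sqcap y)$, and $n(x\sqcap y)=nx\sqcap ny$ for $n\in\N$.
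\item[(G3)] For $x,y,z\geqs0$ we have $x\sqcap(y+z)\leqs(x\sqcap y)+(x\sqcap z)$. If $x$ and $y$ are \emph{disjoint}, i.e., $x\sqcap y=0$, then $x+y=x\sqcup y$.
\end{enumerate}
If $x\in\M$ and $nx\leqs1$ for all $n$, then $x=0$, because $s=\bigsqcup_n nx$ satisfies $s+x=s$.

An element $p\in\M$ is \emph{Boolean} if $p\oplus p=p$. The Boolean elements form a complete Boolean algebra $\B$, whose joins and meets are those of $\M$~\cite[Sections~1.5 and~6.6]{CDM00}. For $p\in\B$ we have $x\ominus p=x\sqcap\comp{p}$. The \emph{support} of $x\in\M$ is $\supp{x}=\bigsqcup_n(nx\sqcap1)$. It is the least Boolean element above $x$, so taking supports preserves all joins. By (G1) and (G2) it also preserves binary meets. When $\M$ is a chain, $\B=\{0,1\}$ and $\supp{x}=1$ just means $x\neq0$.

\begin{definition}[discrete MV-algebra]
An element $\theta\in\M$ is \emph{singular} if the only $w\in\M$ with $w+w\leqs\theta$ is $0$. We call $\M$ \emph{discrete} if every non-zero element is above a non-zero singular element. An element $\theta$ is \emph{fine} for $X\subseteq\M$ if $\theta\sqcap x=\theta\sqcap\supp{x}$ for all $x\in X$.
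\end{definition}

Finite MV-algebras, complete Boolean algebras and arbitrary products of these are discrete, while $[0,1]$ is not. In a chain, $\theta$ is fine for $X$ when it is below all non-zero elements of $X$.

\begin{lemma}[fine elements and vanishing sequences]\label{le:mv}
\leavevmode
\begin{enumerate}
\item If $X\subseteq\M$ is finite or $\M$ is discrete, then below every $\delta\neq0$ there is some $\theta\neq0$ that is fine for $X$.
\item If $\M$ is not discrete, then there are $0\neq p\in\B$ and a sequence $\eps_0\geqs\eps_1\geqs\cdots$ in $\M$ with $\supp{\eps_n}=p$ for all $n$ and $\bigsqcap_n\eps_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For finite $X$ take $\theta=\delta\sqcap\bigsqcap_{x\in X}(x\sqcup\comp{\supp{x}})$. Then $\supp{\theta}=\supp{\delta}\neq0$, and $\theta\sqcap\supp{x}\leqs x$ for $x\in X$.

For discrete $\M$ take a non-zero singular $\theta\leqs\delta$. Given $x$, let $u=\theta\sqcap x$ and $v=\theta-u$. Since $2(u\sqcap v)\leqs\theta$, we have $u\sqcap v=0$. As $v\leqs\theta$, this gives $v\sqcap x=0$ and hence $v\sqcap\supp{x}=0$. By (G3), $\theta\sqcap\supp{x}=(u+v)\sqcap\supp{x}\leqs u$.

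(2) Let $\eps_0\neq0$ have no non-zero singular element below it. Given $\eps_n\leqs\eps_0$, choose a maximal set $E$ of pairwise disjoint non-zero elements $w$ with $2w\leqs\eps_n$, and put $\eps_{n+1}=\bigsqcup E$. By (G3), $w+w'\leqs\eps_n$ for all $w,w'\in E$, so $2\eps_{n+1}\leqs\eps_n$ by (G1). If $\eps_n\sqcap\comp{\supp{\eps_{n+1}}}$ were non-zero, it would not be singular, and $E$ could be enlarged. Hence $\supp{\eps_{n+1}}=\supp{\eps_n}$. Finally $2^m\bigsqcap_n\eps_n\leqs1$ for all $m$, so the meet is $0$.
\end{proof}

\section{Non-expansive functions and their approximations}\label{se:approx}

\subsection{Non-expansive functions}
The norm of $b\in\M^Y$ is $\norm{b}=\bigsqcup_yb(y)$. As in~\cite{BEKP23,BEKMP25}, a function $f\colon\M^Y\to\M^Z$ is \emph{non-expansive} if $\norm{f(b)\ominus f(c)}\leqs\norm{b\ominus c}$ for all $b,c$. Equivalently, for all $\delta\in\M$,
\begin{equation}\label{eq:ne}
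  b\leqs c+\delta\quad\text{implies}\quad f(b)\leqs f(c)+\delta .
\end{equation}
Taking $\delta=0$ shows that $f$ is monotone. We assume no form of order continuity. In the rest of this section we fix a non-expansive $f\colon\M^Y\to\M^Z$ and $a\in\M^Y$.

\subsection{Propagating profiles}
A \emph{profile} on $Y$ is an element $h\in\M^Y$. For each $\delta\in\M$ it determines the increase $\delta\ominus h$, so $h(y)$ measures how far $y$ lags behind the full increase $\delta$.

\begin{definition}[propagation]
Let $h,k$ be profiles on $Y$ and $Z$. We say that $f$ \emph{propagates $h$ to $k$ at size $\delta$} if
\begin{equation}\label{eq:prop}
  f(a)+(\delta\ominus k)\ \leqs\ f\bigl(a\oplus(\delta\ominus h)\bigr).
\end{equation}
\end{definition}

The next lemma extends the antitonicity lemma of~\cite{BEKP23} from sets to profiles.

\begin{lemma}[largest size]\label{le:size}
There is $\iota_a^f(h,k)\in\M$ such that \eqref{eq:prop} holds if and only if $\delta\leqs\iota_a^f(h,k)$.
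\end{lemma}

\begin{proof}
The set of $\delta$ satisfying~\eqref{eq:prop} contains $0$. It is closed under joins, because the left-hand side preserves non-empty joins in $\delta$ and the right-hand side is monotone in $\delta$. It remains to show that it is downward closed. Let $\delta$ satisfy~\eqref{eq:prop}, let $\theta\leqs\delta$ and put $s=\delta-\theta$. Then $a\oplus(\delta\ominus h)\leqs(a\oplus(\theta\ominus h))+s$, so by~\eqref{eq:ne}
\[
  f\bigl(a\oplus(\theta\ominus h)\bigr)\ \geqs\ f\bigl(a\oplus(\delta\ominus h)\bigr)-s\ \geqs\ f(a)+(\delta-k)-s\ =\ f(a)+(\theta-k).
\]
The left-hand side is also above $f(a)$. The join of the two lower bounds is $f(a)+(\theta\ominus k)$.
\end{proof}

\begin{definition}[profile approximation]
The \emph{profile approximation} of $f$ at $a$ is the $\B$-valued relation $f_a^\natural(h,k)=\supp{\iota_a^f(h,k)}$.
\end{definition}

For a chain this is an ordinary relation: $h$ is related to $k$ when $f$ propagates $h$ to $k$ at all sufficiently small sizes. We say that $f$ and $g$ \emph{agree near $a$} if they agree on an interval $[a,a\oplus\eps]$ with $\supp{\eps}=1$.

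\begin{lemma}[locality]\label{le:local}
If the non-expansive functions $f$ and $g$ agree near $a$, then $f_a^\natural=g_a^\natural$.
\end{lemma}

\begin{proof}
For $\delta\leqs\eps$, condition~\eqref{eq:prop} is the same for $f$ and $g$. Hence $\iota_a^f(h,k)\sqcap\eps=\iota_a^g(h,k)\sqcap\eps$. Now take supports.
\end{proof}

\subsection{From profiles to sets}
We regard $e\in\B^Y$ as a $\B$-valued subset of $Y$. Its profile is $\comp{e}$, with increases $\delta\ominus\comp{e}=\delta\sqcap e$. Conversely, a profile $h$ has the \emph{zero set} $h^\circ=\comp{\supp{h}}\in\B^Y$. Let $\chi_z$ be the profile with value $0$ at $z$ and $1$ elsewhere.

\begin{definition}[set approximation]
The \emph{set approximation} $f_a^\#\colon\B^Y\to\B^Z$ is given by $f_a^\#(e)(z)=f_a^\natural(\comp{e},\chi_z)$. Explicitly, this is the support of the largest $\delta$ with
\[
  \delta\leqs f\bigl(a\oplus(\delta\sqcap e)\bigr)(z)-f(a)(z).
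\]
\end{definition}

For a chain this is the approximation of~\cite{BEKP23,BEKMP25}. (There it is restricted to the points where $a$ is not $1$, which does not affect its post-fixpoints.) The function $f_a^\#$ is monotone. Moreover $\delta\sqcap e=\delta\sqcap(p\sqcap e)$ whenever $\delta\leqs p$, so Lemma~\ref{le:size} gives
\begin{equation}\label{eq:bool}
  p\sqcap f_a^\#(e)\leqs f_a^\#(p\sqcap e)\qquad(p\in\B).
\end{equation}

\begin{lemma}[collapse]\label{le:collapse}
Assume that $Y$ and $Z$ are finite or that $\M$ is discrete. Then for all profiles $h,k$ and all $p\in\B$,
\[
  p\leqs f_a^\natural(h,k)\quad\text{if and only if}\quad p\sqcap k^\circ\leqs f_a^\#(h^\circ).
\]
\end{lemma}

\begin{proof}
The right-hand condition says that $p$ is below $p_0=\bigsqcap_z\bigl(\supp{k(z)}\sqcup f_a^\#(h^\circ)(z)\bigr)$. We have to show that $f_a^\natural(h,k)=p_0$. Write $\iota=\iota_a^f(h,k)$ and $\iota_z=\iota_a^f(\comp{h^\circ},\chi_z)$. Let $X$ consist of $\iota$, the elements $\iota_z$ and the values of $h$ and $k$.

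Let $\theta$ be fine for $X$. By (G2), $\theta\ominus h=\theta\sqcap h^\circ$ and $\theta\ominus k=\theta\sqcap k^\circ$. Put
\[
  \theta_z=\theta\sqcap k^\circ(z),\qquad w_z(\delta)=f\bigl(a\oplus(\delta\sqcap h^\circ)\bigr)(z)-f(a)(z).
\]
Then $\theta\leqs\iota$ if and only if $\theta_z\leqs w_z(\theta)$ for all $z$. By (G3) and~\eqref{eq:ne},
\[
  w_z(\theta_z)\leqs w_z(\theta)\leqs w_z(\theta_z)+(\theta-\theta_z),
\]
and $\theta-\theta_z=\theta\sqcap\supp{k(z)}$ is disjoint from $\theta_z$. Using (G3) again, $\theta_z\leqs w_z(\theta)$ is therefore equivalent to $\theta_z\leqs w_z(\theta_z)$, that is, to $\theta_z\leqs\iota_z$. Since $\theta$ is fine, we may replace $\iota$ and $\iota_z$ by their supports in these inequalities. Thus $\theta\leqs f_a^\natural(h,k)$ if and only if $\theta\leqs p_0$.

If the Boolean elements $f_a^\natural(h,k)$ and $p_0$ were different, Lemma~\ref{le:mv}(1) would give a non-zero fine $\theta$ below one of them and disjoint from the other. This contradicts the equivalence just proved.
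\end{proof}

\section{Proof rules}\label{se:rules}

\subsection{Proof rules for fixpoints}
A profile $h$ on $Y$ is \emph{proper} if $\bigsqcap_yh(y)=0$. In that case $\norm{\delta\ominus h}=\delta$ for every $\delta$. Given a fixpoint $a$ of $f$, we call $h$ \emph{vicious} for $f$ at $a$ if it is proper and $f_a^\natural(h,h)\neq0$.

\begin{theorem}[soundness and completeness on arbitrary domains]\label{th:main}
Let $\M$ be a complete MV-algebra, let $Y$ be any set, and let $a$ be a fixpoint of a non-expansive function $f\colon\M^Y\to\M^Y$. Then $a=\nu f$ if and only if there is no vicious profile for $f$ at $a$. More precisely,
\[
  \norm{\nu f\ominus a}=\max\{\iota_a^f(h,h)\mid h\text{ proper}\}.
\]
\end{theorem}

\begin{proof}
Let $h$ be proper and $\delta=\iota_a^f(h,h)$. By~\eqref{eq:prop}, the function $a+(\delta\ominus h)$ lies in $\M^Y$ and is a post-fixpoint of $f$. It is therefore below $\nu f$, and $\delta=\norm{\delta\ominus h}\leqs\norm{\nu f\ominus a}$.

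Conversely, let $u=\nu f-a$, $\delta=\norm{u}$ and $h=\delta-u$. Then $h$ is proper and $a+(\delta\ominus h)=\nu f$. So~\eqref{eq:prop} holds with $k=h$, which means $\delta\leqs\iota_a^f(h,h)$.
\end{proof}

By Lemma~\ref{le:size}, a vicious profile also tells us how to improve $a$: the function $a+(\delta\ominus h)$ is a strictly larger post-fixpoint for every non-zero $\delta\leqs\iota_a^f(h,h)$.

We can now determine how far the original rule reaches.

\begin{theorem}[range of the rule based on sets]\label{th:range}
Let $\M$ be a complete MV-algebra and $Y$ a set.
\begin{enumerate}
\item If $Y$ is finite or $\M$ is discrete, then for every non-expansive $f\colon\M^Y\to\M^Y$ and every fixpoint $a$ of $f$, we have $a=\nu f$ if and only if $\nu f_a^\#=0$.
\item In all other cases, each of the two implications fails for some $f$ and $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose $a\neq\nu f$. Let $h$ be vicious, and put $p=f_a^\natural(h,h)$ and $e=p\sqcap h^\circ$. By Lemma~\ref{le:collapse} and~\eqref{eq:bool}, $e\leqs p\sqcap f_a^\#(h^\circ)\leqs f_a^\#(e)$. Choose a non-zero $\theta\leqs p$ that is fine for the values of $h$. Then $\theta\sqcap e=\theta\ominus h$ has norm $\theta$, so $e\neq0$. Hence $\nu f_a^\#\neq0$.

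Conversely, suppose $e=\nu f_a^\#\neq0$. By Lemma~\ref{le:collapse}, $\delta=\iota_a^f(\comp{e},\comp{e})$ has support $1$. Thus $\delta\sqcap e\neq0$, and $a+(\delta\sqcap e)$ is a post-fixpoint strictly above $a$.

(2) We may assume $\N\subseteq Y$. Take $p$ and $(\eps_n)$ from Lemma~\ref{le:mv}(2) and define
\begin{equation}\label{eq:counter}
  f(b)(n)=b(n+1)\sqcap\eps_n,\qquad g(b)(n)=(\norm{b}\sqcap\eps_0)\ominus\eps_n\qquad(n\in\N),
\end{equation}
with value $0$ outside $\N$. Both functions satisfy~\eqref{eq:ne} and have the fixpoint $0$.

A fixpoint $b$ of $f$ satisfies $b(n)\leqs b(m)\leqs\eps_m$ for all $m\geq n$, so $\nu f=0$. Let $e$ be $p$ on $\N$ and $0$ elsewhere. Then $f(\eps_n\sqcap e)(n)=\eps_n$, so $f_0^\#(e)(n)\geqs p$ for all $n$. Hence $\nu f_0^\#\geqs e\neq0$.

The function $n\mapsto\eps_0-\eps_n$, extended by $0$, has norm $\eps_0$ and is a fixpoint of $g$. So $\nu g\neq0$. Now suppose that $\delta\leqs g(\delta\sqcap e)(n)$ for some $e\in\B^Y$. Then $\delta\leqs p$ and $\delta\leqs\delta\ominus\eps_n=\delta-(\delta\sqcap\eps_n)$. So $\delta$ is disjoint from $\eps_n$, hence from $p$, and $\delta=0$. Thus $g_0^\#$ is constantly $0$.
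\end{proof}

The case of a finite set and a chain in (1) is Theorem~4.2 of~\cite{BEKP23}.

\subsection{Proof rules for pre-fixpoints}
A pre-fixpoint $a$ of $f$ is a fixpoint of the non-expansive function $f\sqcup a\colon b\mapsto f(b)\sqcup a$. For a chain, \eqref{eq:ne} gives
\[
  (f\sqcup a)_a^\#(Y')=\{y\in f_a^\#(Y')\mid f(a)(y)=a(y)\},
\]
which is the restricted approximation of~\cite[Theorem~4.6]{BEKP23}. The resulting rule was shown there to be sound but not complete. The next theorem extends soundness to arbitrary domains. It also shows that no sound rule can do better if it inspects $f$ only on small increases of $a$.

\begin{theorem}[soundness and local completeness for pre-fixpoints]\label{th:pre}
Let $f\colon\M^Y\to\M^Y$ be non-expansive and $f(a)\leqs a$. The following are equivalent, and in particular (1) implies $\nu f\leqs a$.
\begin{enumerate}
\item There is no vicious profile for $f\sqcup a$ at $a$.
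\item $\nu g\leqs a$ for every non-expansive $g\colon\M^Y\to\M^Y$ that agrees with $f$ near $a$.
\end{enumerate}
If $Y$ is finite or $\M$ is discrete, they are also equivalent to $\nu(f\sqcup a)_a^\#=0$.
\end{theorem}

\begin{proof}
Assume (1), and let $g$ agree with $f$ near $a$. Then $g\sqcup a$ agrees with $f\sqcup a$ near $a$. By Lemma~\ref{le:local} and Theorem~\ref{th:main}, $\nu g\leqs\nu(g\sqcup a)=a$.

If (1) fails, then $b=\nu(f\sqcup a)\neq a$. Since $b=f(b)\sqcup a$, we have $f(b)\not\leqs a$. The function $g(c)=f(c\sqcup a)$ is non-expansive, agrees with $f$ on $[a,1]$, and has the fixpoint $f(b)$. So (2) fails.

The last claim follows from Theorems~\ref{th:main} and~\ref{th:range}(1), applied to $f\sqcup a$.
\end{proof}

\subsection{Least fixpoints}
If $f$ is non-expansive, then so is $\tilde f(b)=\comp{f(\comp{b})}$, and $\mu f=\comp{\nu\tilde f}$. Applying the results of this paper to $\tilde f$ and $\comp{a}$ gives rules for $a=\mu f$ and, when $a$ is a post-fixpoint, for $a\leqs\mu f$.

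\section{Composing functions and approximations}\label{se:compose}

Profile approximations compose as relations, with no restriction on the sets involved. Recall that for $f_i\colon\M^{Y_i}\to\M^{Z_i}$ with pairwise disjoint $Z_i$, the disjoint union $\biguplus_if_i$ maps $b$ to the function that equals $f_i(b|_{Y_i})$ on $Z_i$. Composition and disjoint union clearly preserve~\eqref{eq:ne}.

\begin{theorem}[compositionality]\label{th:compose}
Let $f\colon\M^Y\to\M^W$ and $g\colon\M^W\to\M^Z$ be non-expansive, let $a\in\M^Y$ and $c=f(a)$.
\begin{enumerate}
\item $(g\circ f)_a^\natural(h,l)=\bigsqcup_{k\in\M^W}\bigl(f_a^\natural(h,k)\sqcap g_c^\natural(k,l)\bigr)$.
\item If $Y,W,Z$ are finite or $\M$ is discrete, then $(g\circ f)_a^\#=g_c^\#\circ f_a^\#$.
\end{enumerate}
Furthermore, for any family of non-expansive functions $f_i$,
\[
  \iota_a^{\biguplus_if_i}(h,k)=\bigsqcap_i\iota^{f_i}_{a|_{Y_i}}(h|_{Y_i},k|_{Z_i}),
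\]
and for finite families the same formula holds for the profile approximations.
\end{theorem}

\begin{proof}
(1) Let $\delta=\iota_a^f(h,k)\sqcap\iota_c^g(k,l)$. Then $f(a\oplus(\delta\ominus h))\geqs c\oplus(\delta\ominus k)$, and applying $g$ gives a value above $g(c)+(\delta\ominus l)$. Hence $\delta\leqs\iota_a^{g\circ f}(h,l)$.

Conversely, let $\delta=\iota_a^{g\circ f}(h,l)$ and $v=f(a\oplus(\delta\ominus h))-c$. By~\eqref{eq:ne}, $0\leqs v\leqs\delta$, so $k=\delta-v$ is a profile with $\delta\ominus k=v$. At size $\delta$, the function $f$ propagates $h$ to $k$, and $g$ propagates $k$ to $l$. Therefore $\iota_a^{g\circ f}(h,l)=\max_k\bigl(\iota_a^f(h,k)\sqcap\iota_c^g(k,l)\bigr)$. Taking supports proves (1).

(2) By Lemma~\ref{le:collapse}, $g_c^\natural(k,\chi_z)=g_c^\#(k^\circ)(z)$. So by (1), $(g\circ f)_a^\#(e)$ is the join over all $k$ of $p_k\sqcap g_c^\#(k^\circ)$, where $p_k=f_a^\natural(\comp{e},k)$. By~\eqref{eq:bool} and Lemma~\ref{le:collapse}, each term is below $g_c^\#(p_k\sqcap k^\circ)\leqs g_c^\#(f_a^\#(e))$. This bound is attained at $k=\comp{f_a^\#(e)}$, for which $p_k=1$.

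For a disjoint union, \eqref{eq:prop} is checked on each $Z_i$ separately, and supports preserve finite meets.
\end{proof}

It remains to treat the basic functions of~\cite{BEKP23}, now with arbitrary branching. Fix $\delta$. Replacing $h$ by $(h\sqcap\delta)\sqcup(\delta\ominus\comp{a})$ does not change $a\oplus(\delta\ominus h)$, so we may assume that this function equals $a+\delta-h$. Then~\eqref{eq:prop} says that $k$ is above the \emph{loss}
\[
  f(a)+\delta-f(a+\delta-h).
\]
Substituting the definitions and using (G1) gives Table~\ref{tab:basic}. In comparison with the finite case, a successor that misses the minimum or the maximum is no longer ignored. It is taken into account together with the gap by which it misses.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
function $f$ & $f(b)(z)$ & loss at $z$\\ \hline\hline
constant, $c\in\M^Z$ & $c(z)$ & $\delta$\\ \hline
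reindexing, $u\colon Z\to Y$ & $b(u(z))$ & $h(u(z))$\\ \hline
minimum, $R\subseteq Y\times Z$ & $\bigsqcap_{yRz}b(y)$ & $\bigsqcup_{yRz}\bigl(h(y)-(a(y)-f(a)(z))\bigr)$\\ \hline
maximum, $R\subseteq Y\times Z$ & $\bigsqcup_{yRz}b(y)$ & $\bigsqcap_{yRz}\bigl(h(y)+(f(a)(z)-a(y))\bigr)$\\ \hline
average, $\M=[0,1]$ & $\sum_yP_z(y)\,b(y)$ & $\sum_yP_z(y)\,h(y)$\\ \hline
\end{tabular}
\medskip
\caption{Basic functions and their losses. Every $z$ is assumed to have an $R$-predecessor, and each $P_z$ is a discrete probability distribution on $Y$.}
\label{tab:basic}
\end{table}

\section{Optimality of the approximation}\label{se:optimal}

Our rule is more demanding than~\eqref{eq:old} in two respects. Profiles carry more information than sets, and the premise speaks about the diagonal of a relation instead of a greatest fixpoint. We show that both changes are necessary.

\subsection{Profiles cannot be coarsened}
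A compositional approximation must distinguish two functions whenever some context does. The profile approximation makes exactly these distinctions. In the terminology of program semantics, it is fully abstract.

\begin{theorem}[full abstraction]\label{th:full}
Let $f,g\colon\M^Y\to\M^Z$ be non-expansive with $f(a)=g(a)=c$. The following are equivalent.
\begin{enumerate}
\item $f_a^\natural(h,k)\leqs g_a^\natural(h,k)$ for all profiles $h,k$.
\item For every non-expansive $r\colon\M^Z\to\M^Y$ with $r(c)=a$, if $a=\nu(r\circ g)$ then $a=\nu(r\circ f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{th:compose}(1), every vicious profile for $r\circ f$ is vicious for $r\circ g$. So (2) follows from Theorem~\ref{th:main}.

Now let (1) fail at $h,k$. Then $\delta=\iota_a^f(h,k)\sqcap\comp{g_a^\natural(h,k)}$ is non-zero, and
\begin{equation}\label{eq:onlyzero}
  \text{the only $\theta\leqs\delta$ at which $g$ propagates $h$ to $k$ is $\theta=0$.}
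\end{equation}
We build a context that turns an increase of profile $k$ back into one of profile $h$. For $d\in\M^Z$ let
\[
  \tau(d)=\delta\sqcap\bigsqcap_{z\in Z}\bigl((d(z)\ominus c(z))\oplus k(z)\bigr),
  \qquad r(d)=a\oplus(\tau(d)\ominus h).
\]
Both $\tau$ and $r$ satisfy~\eqref{eq:ne}. By construction, $\tau(d)$ is the largest $\theta\leqs\delta$ with $\theta\ominus k\leqs d\ominus c$. If $\theta\ominus k=0$, then $g$ trivially propagates $h$ to $k$ at size $\theta$. So~\eqref{eq:onlyzero} gives $\tau(c)=0$, that is $r(c)=a$. For the same reason $\delta\ominus k\neq0$.

Let $b=a\oplus(\delta\ominus h)$. Then $f(b)\geqs c+(\delta\ominus k)$, so $f(b)\neq c$ and hence $b\neq a$. The same inequality gives $\tau(f(b))=\delta$, so $r(f(b))=b$. Thus $a\neq\nu(r\circ f)$.

Let $b'=\nu(r\circ g)$ and $\theta=\tau(g(b'))$. Then $b'=a\oplus(\theta\ominus h)$ and $\theta\ominus k\leqs g(b')-c$. So $g$ propagates $h$ to $k$ at size $\theta$, and $\theta=0$ by~\eqref{eq:onlyzero}. Thus $a=\nu(r\circ g)$, and (2) fails.
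\end{proof}

Consequently, suppose that some approximation decides whether a fixpoint is the greatest one, and that its value on a composite function is determined by its values on the factors. If it identifies $f$ and $g$ at $a$, where $f(a)=g(a)$, then $f_a^\natural=g_a^\natural$. By Lemma~\ref{le:collapse}, this also shows that the approximation of~\cite{BEKP23} is the coarsest possible one in the finite case.

\subsection{Greatest fixpoints do not suffice}
We now consider all rules of the shape~\eqref{eq:old}, with arbitrary complete lattices in place of powersets.

\begin{definition}[lattice scheme]
A \emph{lattice scheme} for $\M$ assigns a complete lattice $L_a$ to each $a\in\M^Y$, and a monotone function $f_a^\bullet\colon L_a\to L_{f(a)}$ to each non-expansive $f\colon\M^Y\to\M^Z$ and each $a\in\M^Y$. Here $Y$ and $Z$ range over finite and countably infinite sets. We require that the scheme be
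\begin{enumerate}
\item[(S1)] \emph{compositional}: $(g\circ f)_a^\bullet=g_{f(a)}^\bullet\circ f_a^\bullet$;
\item[(S2)] \emph{local}: if $f$ and $g$ agree near $a$, then $f_a^\bullet=g_a^\bullet$;
\item[(S3)] \emph{sound and complete}: for a fixpoint $a$ of $f$, $a=\nu f$ if and only if $\nu f_a^\bullet=\bot$.
\end{enumerate}
\end{definition}

The approximation of~\cite{BEKP23} has these three properties on finite sets. Condition (S2) is what excludes the useless scheme in which $L_a=[a,1]$ and $f_a^\bullet$ is $f$ itself.

\begin{theorem}[existence of lattice schemes]\label{th:nogo}
A complete MV-algebra has a lattice scheme if and only if it is discrete. In particular, $[0,1]$ has none.
\end{theorem}

\begin{proof}
If $\M$ is discrete, the set approximations form a lattice scheme, by Theorem~\ref{th:compose}(2), Lemma~\ref{le:local} and Theorem~\ref{th:range}(1).

Suppose that $\M$ is not discrete and has a lattice scheme. Take $p$ and $(\eps_n)$ from Lemma~\ref{le:mv}(2). Let $f\colon\M^\N\to\M^\N$ be the function $f(b)(n)=b(n+1)\sqcap\eps_n$ from~\eqref{eq:counter}, for which $\nu f=0$. Identify $\M$ with $\M^{\{*\}}$ and consider the following non-expansive functions:
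\begin{itemize}
\item $j_n\colon\M\to\M^\N$, where $j_n(t)$ has value $t\sqcap p$ at $n$ and $0$ elsewhere;
\item $\pi\colon\M^\N\to\M$, where $\pi(b)=b(0)$;
\item the constant function $o\colon\M\to\M^\N$ with value $0$.
\end{itemize}
All of them map $0$ to $0$. We approximate them at $0$ and omit the subscript.

The function $\pi\circ j_0$ has the non-zero fixpoint $p$. By (S1) and (S3), $\pi^\bullet\circ j_0^\bullet$ has a fixpoint $x\neq\bot$. Put $x_n=j_n^\bullet(x)$.

The function $f(j_{n+1}(t))$ has value $t\sqcap\eps_n$ at $n$ and $0$ elsewhere. It equals $j_n(t)$ whenever $t\leqs\eps_n\sqcup\comp{p}$, and this bound has support $1$. By (S1) and (S2), $f^\bullet(x_{n+1})=x_n$ for all $n$. Hence $\bigsqcup_nx_n$ is a post-fixpoint of $f^\bullet$. Since $\nu f=0$, (S3) gives $x_0=\bot$. Therefore $x=\pi^\bullet(x_0)=\pi^\bullet(\bot)$.

Finally, $\nu(\pi\circ o)=0$, so $\bot$ is a fixpoint of $\pi^\bullet\circ o^\bullet$ by (S1) and (S3). We obtain $x=\pi^\bullet(\bot)\leqs\pi^\bullet(o^\bullet(\bot))=\bot$, a contradiction.
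\end{proof}

The proof uses only constants, reindexing and binary minima. The obstacle is that a local scheme forgets the sizes at which increases propagate, while a complete lattice allows infinitely many increases to be joined even if their sizes tend to $0$. Theorem~\ref{th:main} avoids this by asking for a single profile that is propagated to itself.

\section{Applications}\label{se:applications}

In this section $\M=[0,1]$, the set $Y$ is arbitrary, and $f\colon[0,1]^Y\to[0,1]^Y$ is non-expansive. By Theorem~\ref{th:nogo}, no lattice scheme covers all such functions. We describe situations in which finite subsets of $Y$ are nevertheless enough.

Write $\delta_{Y'}$ for the function with value $\delta$ on $Y'$ and $0$ elsewhere. A non-empty finite set $Y'\subseteq Y$ is a \emph{finite vicious set} for a pre-fixpoint $a$ if, for some $\delta>0$,
\begin{equation}\label{eq:fvs}
  a(y)+\delta\leq f(a\oplus\delta_{Y'})(y)\qquad\text{for all }y\in Y'.
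\end{equation}
When $a$ is a fixpoint, these are the non-empty finite post-fixpoints of $f_a^\#$. In that case $a+\delta_{Y'}$ is a post-fixpoint of $f$, so $\nu f$ itself has no finite vicious set.

\subsection{Candidates that tend to one}
Call $a\in[0,1]^Y$ \emph{saturating} if $\{y\mid a(y)\leq1-\eps\}$ is finite for every $\eps>0$. Dually, these are the candidates for a least fixpoint that vanish at infinity.

\begin{proposition}[saturating candidates]\label{pr:saturating}
If a saturating pre-fixpoint $a$ has no finite vicious set, then $\nu f\leq a$. Hence a saturating fixpoint is the greatest one if and only if it has no finite vicious set.
\end{proposition}

\begin{proof}
Suppose $\nu f\not\leq a$. By Theorem~\ref{th:pre}, $f\sqcup a$ propagates some proper profile $h$ to itself at a size $\delta>0$. Then $\delta\ominus h\leq1-a$, so only finitely many values $h(y)$ are at most $\delta/2$. Hence $Y'=\{y\mid h(y)=0\}$ is finite and non-empty, and the non-zero values of $h$ are bounded below by some $\theta\in(0,\delta]$. Now $\theta\ominus h=\theta_{Y'}$, and Lemma~\ref{le:size} gives~\eqref{eq:fvs} at size $\theta$.
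\end{proof}

\begin{example}
Consider a game with a counter $n\in\N$ that stops at $0$. In each round Min chooses $i\in I$ and then Max chooses $j\in J$, where $I$ and $J$ are arbitrary non-empty sets. The counter then changes by $d\geq-1$ with probability $q_{ij}(d)$. Assume that every $q_{ij}$ gives probability at least $\eta>0$ to the positive values of $d$. The associated function is
\[
  \mathcal{G}(b)(0)=0,\qquad \mathcal{G}(b)(n)=\inf_i\sup_j\sum_dq_{ij}(d)\,b(n+d)\quad(n\geq1).
\]
If $\rho\in(0,1)$ satisfies $\rho=\sup_i\inf_j\sum_dq_{ij}(d)\rho^{d+1}$, then $a(n)=1-\rho^n$ is a saturating fixpoint. For the largest element $n$ of a finite set $Y'$ we have $\mathcal{G}(a\oplus\delta_{Y'})(n)\leq a(n)+(1-\eta)\delta$, so $Y'$ is not vicious. Hence $a=\nu\mathcal{G}$. In particular, $\nu\W_{2/3}(n)=1-2^{-n}$.
\end{example}

\subsection{Co-continuous and convex functions}
Call $f$ \emph{co-continuous} if it preserves meets of non-empty downward directed families. This includes all functions built from Table~\ref{tab:basic} by composition and disjoint union in which the maxima are finitely branching. Call $b\in[0,1]^Y$ \emph{finitary} if it equals $1$ outside a finite set. The next statement is the usual truncation argument (compare~\cite{FCS23,MS25}), expressed in our terms.

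\begin{proposition}[finite witnesses]\label{pr:finite}
If $f$ is co-continuous, then $\nu f$ is the meet of all finitary pre-fixpoints that have no finite vicious set.
\end{proposition}

\begin{proof}
Each such pre-fixpoint is above $\nu f$ by Proposition~\ref{pr:saturating}. For finite $F\subseteq Y$, let $f_F(b)=f(b)\sqcup1_{Y\setminus F}$ and $b_F=\nu f_F$. Then $b_F$ is a finitary pre-fixpoint of $f$. It has no finite vicious set, since such a set would yield a larger post-fixpoint of $f_F$. The functions $b_F$ decrease as $F$ grows, and $f(b_F)(y)=b_F(y)$ for $y\in F$. By co-continuity their meet is a fixpoint of $f$, so it is below $\nu f$.
\end{proof}

This requires one check for each of infinitely many pre-fixpoints. If $f$ is \emph{convex}, meaning that $f(\lambda b+(1-\lambda)c)\leq\lambda f(b)+(1-\lambda)f(c)$ for $\lambda\in[0,1]$, then a single check at $a$ suffices. Functions built from Table~\ref{tab:basic} without minima are convex. This covers Markov chains and maximising Markov decision processes.

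\begin{theorem}[soundness and completeness for convex functions]\label{th:convex}
Let $f$ be non-expansive, convex and co-continuous, and let $a$ be a fixpoint of $f$. Then $a=\nu f$ if and only if $a$ has no finite vicious set and $a$ is a meet of finitary pre-fixpoints. The ``if'' direction does not need co-continuity.
\end{theorem}

\begin{proof}
The ``only if'' direction follows from Proposition~\ref{pr:finite} and the observation after~\eqref{eq:fvs}. For the converse, let $b\geq a$ be a finitary pre-fixpoint. We show that a finite vicious set for $b$ contains one for $a$. Then $b$ has none, so $\nu f\leq b$ by Proposition~\ref{pr:saturating}. Taking the meet over all such $b$ gives $\nu f\leq a$.

Let $Y'$ be a finite vicious set for $b$ at size $\delta$, so that $b+\delta_{Y'}\leq1$. Put $v=b-a$, let $m$ be the maximum of $v$ on $Y'$, and let $Y''\subseteq Y'$ be the set where it is attained. Choose $\eta\in(0,\delta]$ such that $v\leq m-\eta$ on $Y'\setminus Y''$. Define
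\[
  a'=a+\eta_{Y''},\qquad\lambda=\delta/2,\qquad c=\lambda a'+(1-\lambda)b,\qquad s=\delta+\lambda(m-\eta).
\]
Then $\lambda\leq s\leq1$, because $\eta\leq1$ and $0\leq m\leq1-\delta$. Moreover $c=b-\lambda v+\lambda\eta_{Y''}$, and therefore
\[
  b+\delta_{Y'}\leq c+s.
\]
Indeed, equality holds on $Y''$. On $Y'\setminus Y''$ the inequality follows from the choice of $\eta$, and outside $Y'$ it follows from $\lambda v\leq\lambda\leq s$. For $y\in Y''$, we now use~\eqref{eq:fvs}, \eqref{eq:ne}, convexity and $f(b)\leq b$ to obtain
\[
  b(y)+\delta\ \leq\ f(b+\delta_{Y'})(y)\ \leq\ f(c)(y)+s\ \leq\ \lambda f(a')(y)+(1-\lambda)b(y)+s.
\]
Rearranging gives $f(a')(y)\geq b(y)-m+\eta=a(y)+\eta$. So $Y''$ is a finite vicious set for $a$.
\end{proof}

\begin{example}
For $\W_{1/2}$, the functions $n\mapsto\min(n/N,1)$ are finitary pre-fixpoints with meet $0$, and $0$ has no finite vicious set. So $\nu\W_{1/2}=0$.

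Convexity cannot be dropped from Theorem~\ref{th:convex}. For the co-continuous function $f(b)=b\sqcap\W_{2/3}(b)$, every $b$ is a pre-fixpoint and $0$ has no finite vicious set. Yet $\nu f=\nu\W_{2/3}\neq0$.
\end{example}

\section{Conclusion}

We have extended the fixpoint check of~\cite{BEKP23} to all sets and all complete MV-algebras. The check keeps its original form exactly on finite sets and over discrete algebras. Elsewhere sets must give way to profiles, and the resulting approximation is the coarsest compositional one. Non-expansiveness cannot simply be omitted from a local rule: on $[0,1]$, the monotone function $x\mapsto\max(0,2x-1)$ agrees near $0$ with the constant $0$, but its greatest fixpoint is $1$.

The idea of shifting a fixpoint by a constant and truncating it, which underlies Lemma~\ref{le:size}, is not new. Besides~\cite{BEKP23}, it appears in the work of Adj\'e, Gaubert and Goubault~\cite{AGG14}, who prove that a locally minimal fixpoint of a monotone non-expansive function on $\mathbb{R}^d$ is the least one. Akian, Gaubert and Nussbaum~\cite{AGN16} study uniqueness of fixpoints in infinite dimension through semidifferentials, under a compactness condition. Combinatorial criteria in finite dimension are given in~\cite{AGH20}. Our proof of Theorem~\ref{th:convex} is close in spirit to the maximum principle for convex functions on $\mathbb{R}^d$ in~\cite{AG03}.

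For Markov chains, vicious profiles are the superharmonic functions of the classical transience test. Theorem~\ref{th:convex} is a non-linear relative of the recurrence test of Foster~\cite{Fos53} and of its converse~\cite{MSZ78}. Majumdar and Sathiyanarayana~\cite{MS25} turned the latter into complete termination rules for programs with bounded non-determinism. Kura, Unno and Tsukada~\cite{KUT26} certify exact lower bounds for affine functions by a sound but incomplete rule. K\"onig and Messing~\cite{KM26} construct witnesses for strict bounds on continuous lattices.

Theorem~\ref{th:main} is a characterisation and not a decision procedure, since its premise ranges over all profiles. It would be interesting to find finitely presented classes of infinite systems, such as counter or pushdown games, for which it is enough to consider profiles from an effective family.

\end{document}
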